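\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\cR{\mathcal{R}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\Var{\mathrm{Var}}
\def\qed{\hfill $\Box$ \bigskip}

\begin{document}
\title{Optimal Tail Bounds for Skorokhod Embeddings of Log-Concave Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eldan constructed a Skorokhod embedding $T_\mu$ and proved that $\PP(T_\mu>t)\le Ce^{-ct}$, with unspecified universal constants, for every log-concave measure $\mu$ of variance one. We find the optimal form of this bound. Among these measures, the one-sided exponential maximizes $T_\mu$ in the convex order. The best exponent is $c=1/2$, it is attained, and we identify the second term of the logarithmic asymptotics. We then optimize over the embedding as well. Root's embedding of any such measure has tail at most $Ct^{3/2}e^{-2t}$, and no embedding of the exponential measure improves on this by more than a constant factor. The proofs use a pathwise coupling of variance processes and a localization principle for Skorokhod embeddings.
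\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on $\RR$ with finite variance, and let $W_t$ be a Brownian motion started at the mean of $\mu$. By an \emph{embedding} of $\mu$ we mean an integrable stopping time $T$, in some filtration for which $W$ is a Brownian motion, such that $W_T\sim\mu$. All embeddings have expectation $\Var[\mu]$, so they differ in how widely they are spread around this value. Many constructions are surveyed in \cite{Ob}. \\

Eldan \cite{E} constructed an embedding $T_\mu$ from a stochastic flow of Gaussian tilts of $\mu$. He proved that there are universal constants $c,C>0$ such that
\begin{equation}\label{eldan}
\PP(T_\mu>t)\le Ce^{-ct}
\end{equation}
whenever $\mu$ is log-concave with variance one \cite[Theorem 1.2]{E}. The construction was extended to higher dimensions and applied to the central limit theorem by Eldan, Mikulincer and Zhai \cite{EMZ}. Conditions for the existence of bounded embeddings appear in \cite{AS,AHS,Ha}, and conditions for the boundedness of Root's barrier in \cite{GMO}. To our knowledge the best exponent in \eqref{eldan} has not been determined, either for $T_\mu$ or for the best possible embedding. This note settles both questions. \\

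We write $\eta$ for the exponential measure $e^{-x}\one_{\{x>0\}}dx$, which has variance one. Our first theorem identifies it as the worst case for all convex costs at once.

\begin{theorem}\label{thmcx}
Let $\mu$ be log-concave with $\Var[\mu]=1$. Then for every convex $\varphi:\RR\to\RR$,
$$
\EE[\varphi(T_\mu)]\le\EE[\varphi(T_\eta)].
$$
\end{theorem}

To describe the resulting tail, let $\theta(z)\in(0,1)$ be the variance of a Gaussian variable $N(z,1)$ conditioned to be positive, and put
$$
\gamma=\int_\RR\left(\sqrt{1-\theta(z)^2}-\one_{\{z<0\}}\right)dz .
$$

\begin{theorem}\label{thmtail}
One has $0<\gamma<\infty$, and as $t\to\infty$,
$$
\sup_\mu\PP(T_\mu>t)=\exp\left(-\frac t2-(\gamma+o(1))\sqrt t\right),
$$
where the supremum is over log-concave measures of variance one. The same asymptotics hold for $\PP(T_\eta>t)$. In particular, \eqref{eldan} holds with $c=1/2$ and with no larger $c$.
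\end{theorem}

A measure is \emph{$\kappa$-uniformly log-concave} if it has a density $f$ such that $f(x)e^{\kappa x^2/2}$ is log-concave. For such measures $T_\mu\le1/\kappa$ by \cite[Theorem 1.4]{E}. Theorem \ref{thmcx} is the limit $\kappa\to0$ of the following refinement of that bound.

\begin{theorem}\label{thmuni}
Let $\kappa>0$ and let $\mu$ be $\kappa$-uniformly log-concave with $\Var[\mu]<1/\kappa$. Let $\nu$ be a Gaussian measure of variance $1/\kappa$ conditioned on a right half-line, chosen so that $\Var[\nu]=\Var[\mu]$. Then $\EE[\varphi(T_\mu)]\le\EE[\varphi(T_\nu)]$ for every convex $\varphi$.
\end{theorem}

Next we allow the embedding to vary. Let $R_\mu$ be Root's embedding \cite{Root}. By a theorem of Rost \cite{Rost}, it minimizes $\EE[(T-t)_+]$ among embeddings of $\mu$, for every $t$.

\begin{theorem}\label{thmroot}
There are universal constants $t_0,c,C>0$ such that the following hold for every log-concave $\mu$ with $\Var[\mu]=1$. \\
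(i) $\EE[(R_\mu-t)_+]\le\EE[(R_\eta-t)_+]$ for all $t\ge t_0$. \\
(ii) $\PP(R_\mu>t)\le Ct^{3/2}e^{-2t}$ for all $t\ge1$. \\
(iii) Every embedding $T$ of $\eta$ satisfies $\PP(T>t)\ge ct^{3/2}e^{-2t}$ for all $t\ge1$.
\end{theorem}

\begin{remark}
Thus $t^{3/2}e^{-2t}$ is, up to a constant factor, the best tail bound that any construction can guarantee for all log-concave measures of variance one. Its exponent is four times that of $T_\mu$. We do not prove (i) for all $t$; see Question \ref{question}.
\end{remark}

The factor $t^{3/2}$ comes from Bramson's logarithmic correction for the Fisher--KPP equation \cite{Br}. For the single measure $\eta$, Root's problem is closely related to the free boundary problem of \cite{BBD,BPT}, where finer front asymptotics are obtained. The main point of Theorem \ref{thmroot} is the passage from $\eta$ to all log-concave measures. \\

Section 2 recalls the flow. Section 3 proves Theorems \ref{thmuni} and \ref{thmcx}, Section 4 proves Theorem \ref{thmtail}, and Section 5 proves Theorem \ref{thmroot}. The appendix establishes the properties of $\theta$ that we need. \\

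The letters $c,C$ denote positive universal constants which may change from line to line. We write $B$ for a Brownian motion, started at $x$ under $\EE_x$ and at $0$ otherwise. The laws of $T_\mu$ and $R_\mu$ are unchanged by translations and reflections of $\mu$, and a dilation by $\lambda$ multiplies these times by $\lambda^2$.

\section{The flow and its variance}

Let $\mu$ be log-concave and not a Dirac measure. Let $\mu_{b,c}$ be the probability measure proportional to $e^{cx-bx^2/2}\mu(dx)$, with mean $a_\mu(b,c)$ and variance $A_\mu(b,c)$. In \cite{E}, $T_\mu$ is defined as the lifetime of the solution of
\begin{equation}\label{sde}
dc=A_\mu^{-1}dW_t+A_\mu^{-2}a_\mu\,dt,\qquad db=A_\mu^{-2}dt,\qquad b_0=c_0=0 .
\end{equation}

We will use $b$ as the time parameter, together with the standard Bayesian description of the flow (see, e.g., \cite[Section 4]{KP}). Let $X\sim\mu$ be independent of $B$ and set $c_b=bX+B_b$. Then $\mu_{b,c_b}$ is the law of $X$ given $(c_s)_{s\le b}$. Denote its mean, variance and third central moment by $a_b$, $A_b$ and $K_b$. The process $\tilde B_b=c_b-\int_0^ba_s\,ds$ is a Brownian motion in the filtration of $c$, and
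\begin{equation}\label{dA}
da_b=A_b\,d\tilde B_b,\qquad dA_b=K_b\,d\tilde B_b-A_b^2\,db .
\end{equation}
In the time $t=\int_0^bA_s^2ds$, the process $a$ is a Brownian motion and $(b,c)$ solves \eqref{sde} until $b$ explodes. We may therefore take
\begin{equation}\label{Tint}
T_\mu=\int_0^\infty A_b^2\,db .
\end{equation}

\begin{lemma}\label{lemcont}
If log-concave measures $\mu_n$ converge weakly to $\mu$ and $\Var[\mu_n]\to\Var[\mu]>0$, then $\EE[(T_{\mu_n}-t)_+]\to\EE[(T_\mu-t)_+]$ for all $t$.
\end{lemma}
\emph{Proof:}
Take $X_n\sim\mu_n$ converging almost surely to $X$, all independent of $B$. For $b>0$ we have $A_{\mu_n}(b,bX_n+B_b)\to A_b$ almost surely, since the Gaussian factor makes the relevant integrands bounded and uniformly convergent. Also $\EE[T_{\mu_n}]\to\EE[T_\mu]$. Scheff\'e's lemma for $\PP\otimes db$ now shows that the integrals \eqref{Tint} converge in $L^1$.
\qed

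Let $Y_z$ have density proportional to $e^{zy-y^2/2}\one_{\{y>0\}}$, and let $m(z)$ be its mean. Its variance is $m'(z)=\theta(z)$ and its third central moment is $\theta'(z)$. The next lemma is proved in the appendix.

\begin{lemma}\label{lemtheta}
The function $\theta$ increases from $0$ to $1$. Put $k=\theta'/(1-\theta)$. Then: \\
(i) $0<k(z)\le z_++1$. For $z<0$ one has $\theta(z)\le z^{-2}$, and for $z\ge0$ one has $1-\theta(z)\le Ce^{-z^2/4}$. \\
(ii) $\int_0^\infty(1-\theta)=\int_{-\infty}^0\theta$. \\
(iii) The function $k^2/(1+\theta)$ is increasing.
\end{lemma}

\section{Comparison in the convex order}

The idea is as follows. The time $T_\mu$ is the terminal value of the martingale $A_b+\int_0^bA_s^2ds$, whose volatility is $K_b$. Given the variance and the curvature, $|K_b|$ is largest for a Gaussian conditioned on a half-line, and the flow preserves this family. We write the martingales for $\mu$ and $\nu$ as time changes of one Brownian motion and show that the first is stopped no later than the second. A coupling of this kind was used by Hobson \cite{Ho} to compare one-dimensional diffusions. Here the state has two further coordinates, and Lemma \ref{lemtheta}(iii) is what keeps them ordered.

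For $A,D>0$, define $z$ by $\theta(z)=A/(A+D)$. The variable $\sqrt{A+D}\,Y_z$ has variance $A$ and third central moment
$$
\Sigma(A,D)=(A+D)^{3/2}\theta'(z).
$$
The function $\Sigma$ is smooth and positive. The next lemma uses the classical method of counting sign changes \cite{KN}. Its first part is the Brascamp--Lieb bound with its equality case, for which see \cite{HJS}.

\begin{lemma}\label{lemthird}
Let $f$ be a $(1/u)$-uniformly log-concave density with variance $A$. Either $f$ is Gaussian with variance $u$, or $A<u$ and the third central moment of $f$ is at most $\Sigma(A,u-A)$ in absolute value.
\end{lemma}
\emph{Proof:}
Let $g$ be the Gaussian density with variance $u$ and the same mean as $f$, and suppose $f\ne g$. Since $f/g$ is log-concave, $\{f>g\}$ is a nonempty interval. It is bounded, because $f-g$ is orthogonal to affine functions. If its endpoints are $x_1,x_2$, then $\int(x-x_1)(x-x_2)(f-g)<0$, that is, $A<u$.

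Now let $g$ be the density of the translate of $\sqrt u\,Y_z$ which has the same mean and variance as $f$, and let $[l,\infty)$ be its support. Then $f\ge g$ on $(-\infty,l)$, and $\{x>l:f>g\}$ is an interval with endpoints $l\le x_1\le x_2\le\infty$. (If it is empty, take $x_1=x_2=l$.) If $x_2=\infty$, then $(x-l)(x-x_1)(f-g)$ is nonnegative with integral zero, so $f=g$. Otherwise
$$
(x-l)(x-x_1)(x-x_2)(f-g)\le0 ,
$$
and integrating gives $\int x^3f\le\int x^3g$. The lower bound follows by reflection.
\qed

Define
$$
F(A,D)=\frac{A^2}{\Sigma(A,D)^2},\qquad G(A,D)=\frac{(A+D)^2-A^2}{\Sigma(A,D)^2}.
$$

\begin{lemma}\label{lemmono}
$F$ is non-increasing in $D$, and $G$ is non-increasing in $A$.
\end{lemma}
\emph{Proof:}
If $D'>D$, the law of $\sqrt{A+D}\,Y_z$ is $(A+D')^{-1}$-uniformly log-concave. Lemma \ref{lemthird} therefore gives $\Sigma(A,D)\le\Sigma(A,D')$. Next, substituting $\theta'=(1-\theta)k$ and $(A+D)(1-\theta)=D$ gives
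$$
G(A,D)=\frac{1+\theta(z)}{D\,k(z)^2}.
$$
For fixed $D$ the parameter $z$ increases with $A$, so Lemma \ref{lemtheta}(iii) applies.
\qed

\noindent\emph{Proof of Theorem \ref{thmuni}:}
Put $u_b=1/(\kappa+b)$. The measure $\mu_{b,c_b}$ is $(1/u_b)$-uniformly log-concave. It is not a Gaussian of variance $u_b$, since $\Var[\mu]<1/\kappa$. Hence $D_b:=u_b-A_b>0$. Define
$$
t_b=\int_0^bA_r^2dr,\qquad M_b=t_b+A_b,\qquad s_b=t_b+u_b,\qquad q_b=\int_0^bK_r^2dr .
$$
Then $A_b=M_b-t_b$, $D_b=s_b-M_b$ and $ds_b=-(u_b^2-A_b^2)\,db$. By \eqref{dA}, $M$ is a bounded martingale with quadratic variation $q$, and $M_\infty=T_\mu$. Lemma \ref{lemthird} gives
\begin{equation}\label{ineq}
dt_b\ge F(A_b,D_b)\,dq_b,\qquad ds_b\le-G(A_b,D_b)\,dq_b .
\end{equation}
For the flow started from $\nu$, both are equalities and $q$ is strictly increasing.

By the Dambis--Dubins--Schwarz theorem, on an enlarged probability space $M_b=\beta(q_b)$. Here $\beta$ is a Brownian motion started at $\Var[\mu]$, in a filtration for which $q_\infty$ is a stopping time. For each path of $\beta$, consider the ordinary differential equations
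\begin{equation}\label{ode}
\frac{dt^*}{dq}=F(\beta-t^*,s^*-\beta),\qquad\frac{ds^*}{dq}=-G(\beta-t^*,s^*-\beta),\qquad t^*(0)=0,\quad s^*(0)=1/\kappa,
\end{equation}
in the region $t^*<\beta<s^*$. The coefficients are locally Lipschitz in $(t^*,s^*)$, so there is a unique maximal solution, on an interval $[0,Q)$. The time $Q=Q(\beta)$ is a stopping time of $\beta$. It is finite because $0<\beta<1/\kappa$ on $[0,Q)$.

If this construction is applied to $\nu$, then $(t_b,s_b)$, viewed as a function of $q_b$, solves \eqref{ode}, and $s_b-t_b\to0$. In that case $q_\infty=Q$. Consequently
\begin{equation}\label{lawnu}
\beta(Q(\beta))\ \mbox{ has the law of }\ T_\nu .
\end{equation}

We return to $\mu$ and claim that $q_\infty\le Q$. Let $b_1=\inf\{b:q_b\ge Q\}$. For $b<b_1$ set
$$
A_b^*=M_b-t^*(q_b),\qquad D_b^*=s^*(q_b)-M_b .
$$
The differences $A-A^*$ and $D-D^*$ are absolutely continuous and vanish at $b=0$. By \eqref{ineq} and Lemma \ref{lemmono},
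\begin{align*}
d(A-A^*)&\le\big[F(A^*,D^*)-F(A,D\vee D^*)\big]\,dq,\\
d(D-D^*)&\le\big[G(A^*,D^*)-G(A\vee A^*,D)\big]\,dq .
\end{align*}
Let $e=(A-A^*)_++(D-D^*)_+$. On a compact subinterval of $[0,b_1)$ all the arguments stay in a compact subset of $(0,\infty)^2$, where $F$ and $G$ are Lipschitz. We use the first inequality on $\{A>A^*\}$ and the second on $\{D>D^*\}$ to get $de\le Le\,dq$, with a finite constant $L$ depending on the path and the subinterval. Gronwall's lemma gives $e=0$. Thus $A^*\ge A$ and $D^*\ge D$ on $[0,b_1)$.

If $b_1$ were finite, then $\beta-t^*$ and $s^*-\beta$ would be bounded away from zero on $[0,Q)$. Their sum is at most $1/\kappa$, so the solution of \eqref{ode} would extend beyond $Q$. This contradiction proves the claim.

Since $\beta$ is bounded up to time $Q$, optional stopping shows that $T_\mu=\beta(q_\infty)$ is a conditional expectation of $\beta(Q)$. The theorem follows from \eqref{lawnu} and Jensen's inequality.
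\qed

\noindent\emph{Proof of Theorem \ref{thmcx}:}
Let $\mu_n$ be proportional to $e^{-x^2/2n}\mu$. It is $(1/n)$-uniformly log-concave, $\mu_n\to\mu$, and $\Var[\mu_n]\to1$. The comparison measure $\nu_n$ of Theorem \ref{thmuni} is the law of $\sqrt n\,Y_{z_n}$, where $n\theta(z_n)=\Var[\mu_n]$. As $z\to-\infty$, the law of $|z|Y_z$ converges to $\eta$ together with all its moments. Hence $\sqrt n/|z_n|\to1$ and $\nu_n\to\eta$. Theorem \ref{thmuni} and Lemma \ref{lemcont} give $\EE[(T_\mu-t)_+]\le\EE[(T_\eta-t)_+]$ for all $t$. Since both times have mean one, this is equivalent to the assertion.
\qed

\section{The exponential measure}

For $\mu=\eta$ we have $A_b=b^{-1}\theta((c_b-1)/\sqrt b)$. Substitute $u=1/b$ in \eqref{Tint} and use the time inversion of Brownian motion. This shows that $T_\eta$ has the law of
$$
T=\int_0^\infty\theta(Z_u)^2\,du,\qquad Z_u=\frac{X+B_u-u}{\sqrt u},
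$$
where $X\sim\eta$ is independent of $B$. Write $p=\sqrt{1-\theta^2}$, a positive decreasing function. Lemma \ref{lemtheta}(i) shows that the integral defining $\gamma$ converges. Since $p>1-\theta$, part (ii) of that lemma shows that $\gamma>0$.

\begin{lemma}\label{lemup}
$\PP(T>t)\le\exp\left(-t/2-(\gamma-o(1))\sqrt t\right)$.
\end{lemma}
\emph{Proof:}
Let $\Gamma(z)=\int_{-\infty}^z(p-1)\le0$ and $J=\Gamma-z\Gamma'+\Gamma''$. As $z\to+\infty$ we have $\Gamma(z)+z\to\gamma$. Moreover $|\Gamma'|\le\theta^2$ and $\Gamma''=-\theta k\sqrt{(1-\theta)/(1+\theta)}$. By Lemma \ref{lemtheta}(i), $J$ is bounded and $J(z)\to\gamma$ as $z\to+\infty$.

The process $\sqrt u\,\Gamma(Z_u)$ tends to $-X$ as $u\to0$. It\^o's formula gives
$$
\sqrt N\,\Gamma(Z_N)+X=\int_0^N\Gamma'(Z_u)(dB_u-du)+\int_0^N\frac{J(Z_u)}{2\sqrt u}\,du .
$$
Note that $\Gamma'+\frac12\Gamma'^2=-\frac12\theta^2$. The stochastic exponential of $-\int\Gamma'(Z_u)dB_u$ has conditional expectation one given $X$, and $\Gamma\le0$. Therefore
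\begin{equation}\label{expbound}
\EE\left[\left.\exp\left(\frac12\int_0^N\theta(Z_u)^2du+\int_0^N\frac{J(Z_u)}{2\sqrt u}du\right)\right|X\right]\le e^X .
\end{equation}

Fix $0<\eps<\gamma$ and choose $z_0$ with $J\ge\gamma-\eps$ on $[z_0,\infty)$. Choose $0<\delta<1/10$ with $4\|J\|_\infty\sqrt\delta\le\eps p(z_0)$. Put $N=(1+3\delta)t$ and $\lambda=1-\delta$, so that $\lambda^2N\ge(1+\delta/2)t$. Let
$$
E=\{X>t\}\cup\{X+B_u\ge\lambda u\mbox{ for some }u\ge N\}.
$$
The martingale $\exp(\lambda(X+B_u)-\lambda^2u/2)$ has mean $1/\delta$, so the maximal inequality gives
$$
\PP(E)\le e^{-t}+\delta^{-1}e^{-(1+\delta/2)t/2}.
$$

Outside $E$ we have $Z_u\le-\delta\sqrt u$ for $u\ge N$, and so $\int_N^\infty\theta(Z_u)^2du\le\delta^{-4}/N\le1$ for large $t$. On $\{T>t\}\setminus E$ it follows that
$$
\int_0^N\theta(Z_u)^2du\ge t-1,\qquad\int_0^Np(Z_u)^2du\le4\delta t .
$$
The set $S=\{u\le N:Z_u<z_0\}$ then has measure $|S|\le4\delta t/p(z_0)^2$. Since $\int_Sdu/(2\sqrt u)\le\sqrt{|S|}$,
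$$
\int_0^N\frac{J(Z_u)}{2\sqrt u}du\ge(\gamma-\eps)\sqrt t-2\|J\|_\infty\sqrt{|S|}\ge(\gamma-2\eps)\sqrt t .
$$
Apply Markov's inequality to \eqref{expbound} and integrate over $X\le t$. This yields
$$
\PP(T>t)\le\PP(E)+t\exp\left(-\tfrac{t-1}2-(\gamma-2\eps)\sqrt t\right),
$$
and $\eps$ was arbitrary.
\qed

\begin{lemma}\label{lemlow}
$\PP(T>t)\ge\exp\left(-t/2-(\gamma+o(1))\sqrt t\right)$.
\end{lemma}
\emph{Proof:}
Fix $\eps,L>0$ and let $t$ be large. Put $p_t=\max(p,t^{-1/4})$ and $N=t+1+\sqrt t\int_{-L}^\infty p$. Define a continuous function $\zeta$ on $[0,N]$ by
$$
\zeta=\log t\ \mbox{ on }[0,N_1],\qquad\zeta'=-p_t(\zeta)/\sqrt t\ \mbox{ on }[N_1,N],\qquad\zeta(N)=-L .
$$
These conditions determine $N_1$, and $N-N_1\le t^{3/4}(L+\log t)$. Let $y(u)=\sqrt t\,(\zeta(u)+2\eps)$ and $h(u)=y(u)-y(0)+u$. Consider the event
$$
E=\Big\{X\ge y(0),\ \sup_{u\le N}|B_u-h(u)|\le\eps\sqrt t\Big\}.
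$$
On $E$ we have $Z_u\ge\sqrt{t/u}\,(\zeta(u)+\eps)$. Hence $Z_u\ge\frac12\log t$ on $(0,N_1]$. On $[N_1,N]$ we have $\sqrt{t/u}=1+O(t^{-1/4}\log t)$, so $Z_u\ge\zeta(u)$ there. Consequently
$$
\int_0^Np(Z_u)^2du\le Np(\tfrac12\log t)^2+\sqrt t\int_{-L}^{\log t}\frac{p^2}{p_t}<1+\sqrt t\int_{-L}^\infty p=N-t ,
$$
which implies $T>t$.

By the Cameron--Martin formula, symmetry and Jensen's inequality,
$$
\PP(E)\ge\exp\Big(-y(0)-\frac12\int_0^Nh'^2\Big)\,\PP\Big(\sup_{u\le N}|B_u|\le\eps\sqrt t\Big).
$$
The last probability is bounded below as $t\to\infty$. Finally,
$$
y(0)+\frac12\int_0^Nh'^2=\frac N2+y(N)+\frac{\sqrt t}2\int_{-L}^{\log t}p_t=\frac t2+\sqrt t\left(\int_{-L}^\infty p-L+2\eps+o(1)\right).
$$
Let $\eps\to0$ and $L\to\infty$.
\qed

\noindent\emph{Proof of Theorem \ref{thmtail}:}
By Theorem \ref{thmcx},
$$
\PP(T_\mu>t)\le\EE[(T_\mu-t+1)_+]\le\int_{t-1}^\infty\PP(T_\eta>s)\,ds .
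$$
Lemma \ref{lemup} gives the upper bound, and Lemma \ref{lemlow} gives the lower bound.
\qed

\section{The optimal embedding}

Write $\cR(\mu,t)=\EE[(R_\mu-t)_+]$ for $t\in\RR$. We will estimate this quantity for $\eta$, then for log-affine densities, and then for all log-concave measures. We begin with some known facts.

Let $\mu$ have mean $a$. For $t\ge0$ define
$$
\Pi_\mu(x)=\int(y-x)_+\,\mu(dy),\qquad\Pi_\mu(t,x)=\EE[(W_{t\wedge R_\mu}-x)_+].
$$
We use the optimal stopping representation of Root's embedding, which holds for every $\mu$ with finite variance (\cite[Section 2.3]{COT}; see also \cite{CW}):
\begin{equation}\label{os}
\Pi_\mu(t,x)=\inf_{\sigma\le t}\EE_x\left[\Pi_\mu(B_\sigma)\one_{\{\sigma<t\}}+(a-B_t)_+\one_{\{\sigma=t\}}\right].
\end{equation}
The infimum is over stopping times. In \cite{COT} this is stated with $|y-x|$ in place of $(y-x)_+$, which is equivalent.

For any embedding $T$ of $\mu$, put $\Pi^T(t,x)=\EE[(W_{t\wedge T}-x)_+]$. Convexity gives $\Pi^T(t+h,x)\le\EE_x[\Pi^T(t,B_h)]$, so $s\mapsto\Pi^T(t-s,B_s)$ is a submartingale. Since $\Pi^T(t,x)\le\Pi_\mu(x)$ and $\Pi^T(0,x)=(a-x)_+$, formula \eqref{os} implies
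\begin{equation}\label{rost}
\Pi^T(t,x)\le\Pi_\mu(t,x).
\end{equation}
We also have $2\int(\Pi_\mu(x)-\Pi^T(t,x))\,dx=\Var[\mu]-\EE[T\wedge t]=\EE[(T-t)_+]$. With the notation $w_\mu(t,x)=2(\Pi_\mu(x)-\Pi_\mu(t,x))$, this recovers Rost's theorem in the form
\begin{equation}\label{Rw}
\cR(\mu,t)=\int_\RR w_\mu(t,x)\,dx=\min_T\EE[(T-t)_+].
\end{equation}

The function $w_\mu$ is nonnegative and non-increasing in $t$, and
\begin{equation}\label{w0}
w_\mu(0,x)=2\min\Big(\int(y-x)_+\,\mu(dy),\ \int(x-y)_+\,\mu(dy)\Big).
\end{equation}
If $\mu$ has a bounded density $\rho$, It\^o's formula turns \eqref{os} into
\begin{equation}\label{osw}
w_\mu(t,x)=\sup_{\sigma\le t}\EE_x\Big[w_\mu(0,B_t)\one_{\{\sigma=t\}}-\int_0^\sigma\rho(B_s)\,ds\Big].
\end{equation}
Suppose the support of $\mu$ is an interval. Then $w_\mu$ vanishes outside its interior. By the strong Markov property, in \eqref{os} and \eqref{osw} we may assume that $\sigma$ does not exceed the exit time from that interior.

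Finally, \cite[Theorem 1.7]{E} states that $T_\mu\le2\ell^2$ if $\mu$ is centered, log-concave and supported in $[-\ell,\ell]$. By \eqref{Rw}, if $\mu$ is log-concave and its support has length at most $\ell$, then
\begin{equation}\label{bdd}
\cR(\mu,t)=0\quad\mbox{for }t\ge2\ell^2 .
\end{equation}

\subsection{Root's embedding of the exponential measure}

Fix a smooth concave function $f$ on $[0,1]$ with $f(v)=v$ on $[0,1/2]$ and $f(1)=0$. Let $V$ solve $V_s=V_{yy}+f(V)$ with $V(0,\cdot)=\one_{(-\infty,0]}$. Put $\xi(t)=2t-\frac32\log t$. Bramson's theorem (\cite{Br}; see also \cite{HNRR}) states that for every $\eps>0$ there is $C_\eps$ such that, for $s\ge C_\eps$,
\begin{equation}\label{bramson}
V(s,y)\ge1-\eps\ \mbox{ if }y\le\xi(s)-C_\eps,\qquad V(s,y)\le\eps\ \mbox{ if }y\ge\xi(s)+C_\eps .
\end{equation}
The function $U(t,x)=V(t/2,x-t)$ satisfies \eqref{bramson} as well, with a different constant.

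\begin{lemma}\label{lemfront}
For $t\ge C$, one has $w_\eta(t,x)=0$ if $x\le\xi(t)-C$, and $\Pi_\eta(t,x)\le\frac14e^{-x}$ if $x\ge\xi(t)+C$.
\end{lemma}
\emph{Proof:}
Note that $\Pi_\eta(x)\le e^{-x}$, with equality for $x\ge0$. We first show that for $x>0$,
\begin{equation}\label{sandwich}
e^{-x}U(t,x)\le\Pi_\eta(t,x)\le2e^{-x}U(t,x-1).
\end{equation}
The function $H=e^{-x}U$ satisfies $H_t-\frac12H_{xx}=\frac12e^{-x}(f(U)-U)$. Thus $H(t-s,B_s)$ is a submartingale, and its drift vanishes where $U\le1/2$. If $\sigma$ does not exceed the hitting time of $0$, the payoff in \eqref{os} is almost surely at least $H(t-\sigma,B_\sigma)$. This gives the lower bound.

For the upper bound, let $\sigma$ be the first time at which $U(t-s,B_s-1)\ge1/2$, capped at $t$. The process $2e^{-B_s}U(t-s,B_s-1)$ is a martingale up to time $\sigma$. At time $\sigma$ it dominates the payoff, because $\Pi_\eta(x)\le e^{-x}$ and $(1-x)_+\le e^{-x}\one_{\{x\le1\}}$. This proves \eqref{sandwich}, and with it the second assertion.

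By \eqref{bramson} with $\eps=e^{-2}/4$, we have $w_\eta(t,x)\le\frac12e^{-2-x}$ for all $x\le\xi(t)-C$. Let $0<x_0\le\xi(t)-C-1$, and put $I=(x_0-1,x_0+1)\cap(0,\infty)$ and $\alpha=\frac12e^{-1-x_0}$. Then $w_\eta(t,\cdot)\le\alpha$ on $\bar I$, and $\rho\ge2\alpha$ on $I$.

Start $B$ at $x_0$ and let $\tau$ be the minimum of $1$ and the exit time from $I$. At time $\tau$, either $\tau=1$, or $|B_\tau-x_0|=1$, or $B_\tau=0$. In each case
$$
w_\eta(t+1-\tau,B_\tau)\le\alpha\left((B_\tau-x_0)^2+\tau\right).
$$
The strong Markov property in \eqref{osw} now gives
$$
w_\eta(t+1,x_0)\le\sup_\sigma\EE_{x_0}\left[\alpha\left((B_{\sigma\wedge\tau}-x_0)^2+\sigma\wedge\tau\right)-2\alpha(\sigma\wedge\tau)\right]=0 .
$$
The first assertion follows after increasing $C$.
\qed

Since $w_\eta(t,x)\le2e^{-x}$, the lemma and \eqref{Rw} imply that for $t\ge1$,
\begin{equation}\label{etatail}
\cR(\eta,t)\le Ct^{3/2}e^{-2t},\qquad\PP(R_\eta>t)\le\cR(\eta,t-1)\le Ct^{3/2}e^{-2t}.
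\end{equation}

\subsection{Log-affine measures}

We call a probability measure \emph{log-affine} if its density is proportional to $e^{\alpha x}$ on a compact interval, for some $\alpha\in\RR$, and vanishes elsewhere.

\begin{lemma}\label{lemaffine}
There is a universal $t_1\ge1$ such that $\cR(\nu,t)\le\cR(\eta,t)$ for all $t\ge t_1$ and all log-affine $\nu$ of variance one.
\end{lemma}
\emph{Proof:}
Either $\nu$ is uniform, or it is an affine image of the measure $\eta_L$ obtained by conditioning $\eta$ on $[0,L]$. Put $Z=1-e^{-L}$ and
$$
v=\Var[\eta_L]=1-L^2e^{-L}/Z^2 .
$$
Fix $L_0$ so that $v\ge1/2$ and $1-Zv\le3L^2e^{-L}$ for $L\ge L_0$. If $\nu$ is uniform or $L\le L_0$, the support of $\nu$ has length at most $C$, and \eqref{bdd} applies. So assume $L>L_0$, and let $s=vt\ge t/2$ be large. Then $\cR(\nu,t)=\cR(\eta_L,s)/v$.

Let $\Delta(x)=w_\eta(s,x)-Zw_{\eta_L}(s,x)$. The measure $Z\eta_L$ is the restriction of $\eta$ to $[0,L]$. By \eqref{w0}, $Zw_{\eta_L}(0,\cdot)\le w_\eta(0,\cdot)$. Using \eqref{osw} with stopping times bounded by the exit time from $(0,L)$, we get $\Delta\ge0$. If $L\le s$, Lemma \ref{lemfront} then gives $w_{\eta_L}(s,\cdot)=0$, and we are done.

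Assume $L>s$. By \eqref{Rw}, we must show that $\int\Delta\ge\cR(\eta,s)-Zv\,\cR(\eta,t)$. By \eqref{etatail},
\begin{equation}\label{need}
\cR(\eta,s)-Zv\,\cR(\eta,t)\le(1-Zv)\cR(\eta,s)+(t-s)\PP(R_\eta>s)\le CL^2e^{-L}s^{5/2}e^{-2s}.
\end{equation}
On the other hand, $y_+\le e^{2y-1}$ gives $\Pi_\eta(s,x)\le\EE[(1+B_s-x)_+]\le e^{2s+1-2x}$. Hence
\begin{equation}\label{have}
\Delta(x)\ge2\int_L^\infty(y-x)_+e^{-y}dy-2e^{2s+1-2x}.
\end{equation}

Suppose $L\le8s$. For $x\ge\max(L,2s+2)$, \eqref{have} gives $\Delta(x)\ge e^{-x}$. Therefore $\int\Delta\ge e^{-L-s-2}$, which exceeds the bound \eqref{need} when $s$ is large.

Suppose $L>8s$. For $3L/4\le x\le7L/8$, \eqref{have} gives $\Delta(x)\ge\frac L4e^{-L}-2e^{1-5L/4}\ge\frac L8e^{-L}$. Therefore $\int\Delta\ge L^2e^{-L}/64$, which again exceeds \eqref{need} when $s$ is large.
\qed

\subsection{A localization principle}

We use the perturbation method of Fradelizi and Gu\'edon \cite{FG}. With both the mean and the variance fixed, that method leaves densities with two log-affine pieces. The additional observation here is that the mean need not be fixed. It can be moved along the Brownian path, and the expected time this takes equals the variance that is lost.

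\begin{proposition}\label{proploc}
Let $g:\RR\to[0,\infty)$ be a $C^1$ function with bounded derivative such that $g(t)+(1-t)g'(t)\ge0$ for all $t$. Suppose that $\cR(\nu,\cdot)\le g$ on $\RR$ for every log-affine $\nu$ of variance one. Then $\cR(\mu,\cdot)\le g$ for every log-concave $\mu$ of variance one.
\end{proposition}
\emph{Proof:}
For $A>0$ put $\Psi(A,t)=Ag(t/A)$. Then $\Psi_A+\Psi_t\ge0$. We show that $\cR(\mu,t)\le\Psi(\Var[\mu],t)$ for all non-Dirac log-concave $\mu$.

By \eqref{os}, $|w_\mu-w_{\mu'}|$ is at most twice the $L^1$-Wasserstein distance between $\mu$ and $\mu'$. By truncation, \eqref{Rw} and Fatou's lemma, it suffices to treat measures supported in a fixed interval $[-\ell,\ell]$. On this class, the same bound shows that $\cR$ is jointly continuous in $t$ and in $\mu$, for the weak topology. Fix $\eps>0$, define
$$
\Lambda(\mu,t)=\cR(\mu,t)-\Psi(\Var[\mu],t)-\eps\Var[\mu],
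$$
and suppose that $\Lambda^*:=\sup\Lambda>0$.

For $t\le0$ we have $\cR(\mu,t)=\Var[\mu]-t$. This depends only on the variance, so the hypothesis gives $\Lambda<0$. For $t>0$ we have $\Lambda\le\Var[\mu]$, and $\Lambda<0$ if $t\ge8\ell^2$ by \eqref{bdd}. Log-concavity is preserved by weak limits, so $\Lambda^*$ is attained on a nonempty compact set. Fix the time $t$ of a maximizer. Among the maximizers $(\mu,t)$, choose one for which the strictly convex functional $\int_{-\ell}^\ell\Pi_\mu(x)^2dx$ is largest. Let $a$ and $A>0$ be the mean and variance of $\mu$, and let $e^{-\Phi}$ be its density on the interior $I$ of its support.

By hypothesis $\Phi$ is not affine. Choose a compact subinterval of $I$ on which it is not affine. Let $\Phi_1$ agree with $\Phi$ on this subinterval and continue affinely on each side, with the inner one-sided slopes. Then $\Phi_1$ is bounded on $I$, and both $\Phi_1$ and $\Phi-\Phi_1$ are convex. The functions $1,x,\Phi_1$ are linearly independent, so some nonzero combination $h=\alpha_0+\alpha_1x+\alpha_2\Phi_1$ satisfies
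$$
\int h\,d\mu=\int(x-a)^2h\,d\mu=0 .
$$
For small $\lambda>0$, the probability measures $\mu_\pm=(1\pm\lambda h)\mu$ are log-concave. Indeed, the function
$$
(x,y)\mapsto y-\log\left(1\pm\lambda(\alpha_0+\alpha_1x+\alpha_2y)\right)
$$
is convex on $I\times\Phi_1(I)$ and increasing in $y$, so it remains convex after substituting $y=\Phi_1(x)$. The measures $\mu_\pm$ have means $a\pm\delta$ and variance $A-\delta^2$, where $\delta=\lambda\int xh\,d\mu$.

If $\int xh\,d\mu=0$, we can embed $\mu$ by tossing a coin and then embedding $\mu_+$ or $\mu_-$. By \eqref{Rw}, $\cR(\mu,t)\le\frac12\sum_\pm\cR(\mu_\pm,t)$. So both $(\mu_\pm,t)$ are maximizers, which contradicts the choice of $\mu$.

Otherwise, we embed $\mu$ by running $W$ until it hits $a\pm\delta$ and then applying Root's embedding of $\mu_\pm$. The first stage takes time $\delta^2\tau$, where $\tau$ is the exit time of a standard Brownian motion from $(-1,1)$. It has mean one and is independent of the exit side. By \eqref{Rw} and the definition of $\Lambda^*$,
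\begin{align*}
\cR(\mu,t)&\le\frac12\sum_\pm\EE[\cR(\mu_\pm,t-\delta^2\tau)]\le\Lambda^*+\EE[\Psi(A-\delta^2,t-\delta^2\tau)]+\eps(A-\delta^2)\\
&=\Lambda^*+\Psi(A,t)+\eps A-\delta^2\big((\Psi_A+\Psi_t)(A,t)+\eps\big)+o(\delta^2).
\end{align*}
The expansion is justified by dominated convergence, since $\Psi_t$ is bounded. For small $\lambda$ we obtain $\Lambda(\mu,t)<\Lambda^*$, again a contradiction. Thus $\Lambda\le0$, and we let $\eps\to0$.
\qed

\noindent\emph{Proof of Theorem \ref{thmroot}:}
Let $t_1$ be as in Lemma \ref{lemaffine}, and fix $t_*>t_1$ and $\eps>0$. The function $\cR(\eta,\cdot)$ is continuous and non-increasing, and $\cR(\eta,t_1)<1$. So there is a non-increasing $C^1$ function $g$, with bounded derivative, such that
$$
g(t)=1+t_1-t\ \mbox{ for }t\le t_1,\qquad g\ge\cR(\eta,\cdot)\ \mbox{ on }[t_1,\infty),\qquad g(t_*)\le\cR(\eta,t_*)+\eps .
$$
The expression $g+(1-t)g'$ equals $t_1$ for $t\le t_1$, and is a sum of two nonnegative terms for $t\ge t_1$. Every log-affine $\nu$ of variance one satisfies $\cR(\nu,t)\le g(t)$. For $t\le t_1$ this follows from $\cR(\nu,t)\le1+(-t)_+$, and for $t\ge t_1$ it follows from Lemma \ref{lemaffine}. Proposition \ref{proploc} gives $\cR(\mu,t_*)\le\cR(\eta,t_*)+\eps$. This proves (i) with $t_0=t_1+1$.

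Part (ii) follows from (i), \eqref{etatail} and the inequality $\PP(R_\mu>t)\le\cR(\mu,t-1)$.

For (iii), let $t$ be large and put $x=\xi(t)+C$. By Lemma \ref{lemfront}, \eqref{rost} and the Cauchy--Schwarz inequality,
$$
\tfrac14e^{-x}\ge\Pi^T(t,x)\ge e^{-x}-\EE\left[(W_T-x)_+\one_{\{T>t\}}\right]\ge e^{-x}-\sqrt{2e^{-x}\,\PP(T>t)} .
$$
Hence $\PP(T>t)\ge\frac9{32}e^{-x}\geq ct^{3/2}e^{-2t}$. The remaining bounded range of $t$ follows by monotonicity, after decreasing $c$.
\qed

We have not been able to remove the restriction $t\ge t_0$ from part (i).

\begin{question}\label{question}
Is $R_\mu$ dominated by $R_\eta$ in the convex order for every log-concave $\mu$ of variance one?
\end{question}

\section{Appendix}

Here we prove Lemma \ref{lemtheta}. The positivity of $\theta'$ is classical \cite{Sa}, and we recover it along the way.

Let $r(z)=\left(\int_0^\infty e^{zy-y^2/2}dy\right)^{-1}$. Integration by parts gives $m=z+r$, and differentiation gives $r'=-rm$. Hence $1-\theta=rm>0$ and $\theta'=rm^2-r\theta$. It follows that
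$$
k=m-\frac\theta m,\qquad k'=\theta-\frac{(1-\theta)k}m+\frac{\theta^2}{m^2}=2\theta-\frac km .
$$
As $z\to-\infty$, we have $|z|m\to1$ and $z^2\theta\to1$. Thus $k/m$, $k$ and $k'$ all tend to zero.

We will use the following fact twice. Suppose that $\psi(-\infty)=0$ and $\psi'+\omega\psi>0$ for some continuous $\omega>0$. Then $\psi>0$, because $\psi(z)\exp(\int_0^z\omega)$ is strictly increasing and tends to zero at $-\infty$.

Since $k'+k/m=2\theta>0$, we get $k>0$. So $\theta$ is increasing and $\theta<m^2$. Also $k<m\le z_++r(0)\le z_++1$. For $z<0$, the variable $Y_z$ is stochastically smaller than an exponential variable of rate $|z|$, so $\theta<m^2\le z^{-2}$. For $z\ge0$ we have $r\le Ce^{-z^2/2}$, which gives the bound on $1-\theta=rm$. This proves (i).

For (ii), note that $1-\theta=-r'$ and $\theta=m'$. The two integrals therefore equal $r(0)$ and $m(0)$, and these coincide.

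For (iii), put $\epsilon=1-\theta$, so that $\theta'=\epsilon k$, and let $H=2k'-\epsilon k^2$. Then $H(-\infty)=0$. Differentiating the formula for $k'$ gives $k''=2\epsilon k-k'/m+k\theta/m^2$. Hence
$$
H'=4\epsilon k+\frac{2k\theta}{m^2}+\epsilon k^3-2k'\left(\frac1m+\epsilon k\right).
$$
Substituting $2k'=H+\epsilon k^2$, we obtain
$$
H'+\left(\frac1m+\epsilon k\right)H=\epsilon k\left(4-\frac km\right)+\frac{2k\theta}{m^2}+\epsilon\theta k^3>0 ,
$$
since $0<k<m$. Thus $H>0$, and
$$
\left(\frac{k^2}{1+\theta}\right)'=\frac{k\left(2k'(1+\theta)-\epsilon k^2\right)}{(1+\theta)^2}\ge\frac{kH}{(1+\theta)^2}>0 .
$$
\qed

\end{document}
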